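\documentclass[oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Entropies and periodic growth rates of SFTs]{A characterization of the entropies and periodic growth rates of multidimensional shifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\geq2$. We prove that two positive numbers $p,h$ are the growth rate of periodic points and the entropy of a $\Z^d$ shift of finite type (SFT) if and only if $p\leq h$, $p$ is left recursively enumerable and $h$ is right recursively enumerable. Every such pair is realized by a mixing SFT with dense periodic points and a unique measure of maximal entropy, which has full support and is isomorphic to a Bernoulli shift. Thus the Hochman--Meyerovitch characterization of entropies remains valid when all these properties are imposed. If the periodic points are also required to grow at the rate of the entropy, one obtains exactly the non-negative computable numbers.
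\end{abstract}

\maketitle

\section{Introduction}

A shift of finite type (SFT) is the set of all labelings of $\Z^d$ which obey finitely many local constraints. In dimension one, mixing SFTs are very well understood. Their periodic points are dense, and the number of points of period $n$ grows exponentially at a rate equal to the entropy. There is a unique measure of maximal entropy \cite{P64}, which has full support and is isomorphic to a Bernoulli shift \cite{FO70}. The possible entropies are the logarithms of Perron numbers \cite{L84}.

For $d\geq2$ an SFT may have no periodic points \cite{B66}, and strong topological mixing does not make the measure of maximal entropy unique \cite{BS94}. The possible entropies are described in terms of recursion theory. A real number is \emph{right} (respectively \emph{left}) \emph{recursively enumerable} if it is the infimum (respectively supremum) of a computable sequence of rationals, and it is \emph{computable} if it is both. Hochman and Meyerovitch \cite{HM10} proved that the entropies of $\Z^d$ SFTs are exactly the non-negative right recursively enumerable numbers.

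The systems built in \cite{HM10} have little in common with the one-dimensional ones. They are not transitive, they have no periodic points, and every invariant measure has an odometer factor. This raises the question of which dynamical properties restrict the entropy. Transitivity does not, by work of Gangloff and Sablik \cite{GS21} and of Durand and Romashchenko \cite{DR21}. The examples of \cite{GS21} are even \emph{linearly block gluing}: two admissible cubes of side $n$ can be placed in any relative position at distance at least $Cn$. On the other hand, the entropy is computable for strongly irreducible SFTs \cite{HM10}, and also under Pavlov's sufficient condition for having a unique, Bernoulli measure of maximal entropy \cite{Pav14}. For realization results under uniform gluing see \cite{PS15}.

Periodic points are another source of restrictions. Let $P_n(X)$ be the number of points of $X$ fixed by $n\Z^d$, and define the \emph{periodic growth rate} by
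\[
p(X)=\limsup_{n\to\infty}\frac1{n^d}\log P_n(X).
\]
Friedland \cite{F97} used periodic points to show that certain symmetric SFTs have computable entropy; see also the last section of \cite{HM10}. Meyerovitch \cite{M11} asked what asymptotic behavior $P_n(X)$ can have, and Jeandel and Vanier \cite{JV15} related the exact counts to the complexity class $\#\mathrm P$.

In this paper we characterize $p(X)$ and the entropy $h(X)$ jointly, and show that all possible values are attained by systems with the features of the one-dimensional theory. Call an SFT \emph{regular} if it is linearly block gluing (hence topologically mixing), its periodic points are dense, and it has a unique measure of maximal entropy, which has full support and is isomorphic to a Bernoulli shift.

\begin{thm}\label{thm:main}
For $d\geq2$ and real numbers $p,h>0$ the following are equivalent.
\begin{enumerate}
\item There is a $\Z^d$ SFT $X$ with $p(X)=p$ and $h(X)=h$.
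\item $p\leq h$, $p$ is left recursively enumerable and $h$ is right recursively enumerable.
\item There is a regular $\Z^d$ SFT $X$ with $n^{-d}\log P_n(X)\to p$ and $h(X)=h$.
\end{enumerate}
\end{thm}

Taking $p$ to be a small rational, and using the one-point system when $h=0$, we obtain a strengthening of the realization theorems of \cite{HM10,GS21,DR21}.

\begin{thm}\label{thm:regular}
For $d\geq2$ the entropies of regular $\Z^d$ SFTs are exactly the non-negative right recursively enumerable numbers.
\end{thm}

In particular a unique, fully supported, Bernoulli measure of maximal entropy does not make the entropy computable, even in the presence of dense periodic points (compare the questions in \cite[\S9]{HM10}). The one remaining property of the one-dimensional theory does restrict the entropy, and the case $p=h$ of theorem \ref{thm:main} says precisely how.

\begin{thm}\label{thm:computable}
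For $d\geq2$ the entropies of $\Z^d$ SFTs with $p(X)=h(X)$ are exactly the non-negative computable numbers. Each is attained by a regular SFT for which $n^{-d}\log P_n(X)\to h(X)$.
\end{thm}

Section \ref{sec:prelim} collects notation and background. In section \ref{sec:necessity} we prove that (1) implies (2). Since (3) obviously implies (1), what remains is a construction, which is outlined in section \ref{sec:outline} and carried out in sections \ref{sec:islands}--\ref{sec:deform}. Section \ref{sec:remarks} contains some remarks and problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{SFTs and periodic points}
We write $F_n=\{1,\dots,n\}^d$ and $\sigma^u$ for the shift by $u\in\Z^d$. Points of $\Z^d$ are called \emph{sites}, and logarithms are to base $2$. A subshift $X$ is linearly block gluing if there is a $C$ such that whenever $x,x'\in X$ and $\|w\|_\infty\geq Cn$, some $y\in X$ has $y|_{F_n}=x|_{F_n}$ and $(\sigma^wy)|_{F_n}=x'|_{F_n}$.

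A \emph{Wang tile} is a symbol with a color on each of its four sides; different tiles may have the same colors. A \emph{tiling} assigns tiles to the sites of $\Z^2$ so that the colors of adjacent sides match.

A \emph{lattice} is a subgroup $\Lambda\leq\Z^2$ of finite index $V(\Lambda)$. We write $\Lambda\to\infty$ if the length of its shortest non-zero vector tends to infinity. Every lattice has a \emph{reduced} basis, whose vectors make an angle between $60^\circ$ and $120^\circ$, and as $\Lambda\to\infty$ the parallelograms spanned by these bases form a F{\o}lner sequence. Let $P_\Lambda(X)$ be the number of points fixed by $\Lambda$, and for a lattice $\Gamma$ put
\[
\overline p(X)=\limsup_{\Lambda\to\infty}\frac{\log P_\Lambda(X)}{V(\Lambda)},\qquad
\underline p(X,\Gamma)=\liminf_{\Lambda\to\infty,\ \Lambda\leq\Gamma}\frac{\log P_\Lambda(X)}{V(\Lambda)}.
\]

\subsection{Invariant measures}
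Measures are probability measures. An invariant measure on an SFT is \emph{Gibbs} if, given the configuration outside a finite set, all admissible completions are equally likely. Measures of maximal entropy are Gibbs \cite{BS94}.

A measure preserving action is \emph{Bernoulli} if it is isomorphic to an i.i.d.\ process. Factors, products and inverse limits of Bernoulli actions are Bernoulli \cite{OW87}. Thus an action is Bernoulli if and only if it is a factor of $\B$, the i.i.d.\ process with uniform marginal on $[0,1]$. We use the following criterion, known as F{\o}lner independence \cite{A92,OW87}; see also \cite{HS97}.

\begin{thm}\label{thm:folner}
Let $\mu$ be an invariant measure on a subshift. Suppose that for each $n$ there are random points $y,x'$, each with law $\mu$, such that $x'$ is independent of $y|_{\Z^d\setminus F_n}$, and that the expected proportion of sites of $F_n$ at which $y$ and $x'$ differ tends to $0$. Then $\mu$ is Bernoulli.
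\end{thm}

We also need a well-known consequence of the Bernoulli property.

\begin{lem}\label{lem:joining}
Let $\xi,\zeta$ be jointly stationary finite-valued processes with $h(\xi,\zeta)=h(\xi)+h(\zeta)$. If $\xi$ is Bernoulli then $\xi$ and $\zeta$ are independent.
\end{lem}

\begin{proof}
After recoding, $\xi$ is i.i.d. Then $H(\xi_0)=h(\xi\mid\zeta)\leq n^{-d}H(\xi|_{F_n}\mid\zeta)\leq H(\xi_0)$, so $\xi|_{F_n}$ is independent of $\zeta$ for every $n$.
\end{proof}

\section{Computability of the periodic growth rate}\label{sec:necessity}

Clearly $p(X)\leq h(X)$, and $h(X)$ is right recursively enumerable \cite{F97,HM10}. So the implication from (1) to (2) in theorem \ref{thm:main} reduces to the following.

\begin{prop}
If an SFT $X$ has a periodic point then $p(X)$ is left recursively enumerable.
\end{prop}

\begin{proof}
Let $X\subseteq\Sigma^{\Z^d}$ be defined by patterns on $F_R$, and put $C=dR\log|\Sigma|$. Let $E$ be the set of sites having some coordinate congruent to one of $1,\dots,R$ modulo $n$. Among the points fixed by $n\Z^d$, at least $P_n(X)2^{-Cn^{d-1}}$ agree on $E$. The complement of $E$ is a union of cubes, no two of which meet the same translate of $F_R$, so each cube can be filled independently from any of these points. Hence
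\[
P_{mn}(X)\geq\bigl(P_n(X)2^{-Cn^{d-1}}\bigr)^{m^d}\qquad(m\geq1).
\]
It follows that $p(X)=\sup_n\bigl(n^{-d}\log P_n(X)-C/n\bigr)$, and $P_n(X)$ is a computable function of $n$.
\end{proof}

\section{Outline of the main construction}\label{sec:outline}

Until the end of section \ref{sec:deform} we work in dimension two. The construction has three steps.

\begin{description}
\item[Step 1: The base (section \ref{sec:base})] We build a tile set whose tilings are hierarchical and contain blank square holes of unbounded size. Certain tiles carry free labels. The hierarchy either continues forever or stops at some level with a periodic tiling. The density of labels is governed by $h$ in the first case and by $p$ in the second.
\item[Step 2: Filling the holes (section \ref{sec:fill})] Inside the holes we allow ``islands'', each of which displays a finite piece of the system itself. This gives full support, dense periodic points and gluing. The entropy of the islands is computable, and is subtracted in advance in step 1.
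\item[Step 3: Deforming the grid (section \ref{sec:deform})] The hierarchy produces an odometer factor. We remove it by displacing the sites according to the height function of a random lozenge tiling, first horizontally and then vertically. The heights fluctuate enough to make the result Bernoulli, and their effect on $p$ and $h$ can be calculated exactly.
\end{description}

Step 1 uses the fixed point method of Durand, Romashchenko and Shen \cite{DRS12}. Producing entropy by free labels on a set of controlled density comes from \cite{HM10}, and controlling the density by a mark inherited through the hierarchy comes from \cite{DR21}, where copies of admissible patterns are also inserted at every level. Deformations of a different kind were used in \cite{GS21} to obtain gluing. Step 3 depends on the theory of dimers \cite{KOS06,S05}.

Given integers $L_n$, each dividing the next, let $\Omega_i$ $(i=1,2)$ denote the group $\varprojlim\Z/L_n\Z$ with Haar measure, on which $u\in\Z^2$ acts by adding $u_i$. The first two steps prove the following.

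\begin{prop}\label{prop:Z}
Let $0<p\leq h$, with $p$ left and $h$ right recursively enumerable. There are a $\Z^2$ SFT $Z$ and a sequence $(L_n)$ as above such that:
\begin{enumerate}
\item $Z$ is linearly block gluing and has dense periodic points.
\item $h(Z)=h$, and $Z$ has a unique measure of maximal entropy, which has full support and is a factor of $\B\times\Omega_1\times\Omega_2$.
\item $\overline p(Z)\leq p\leq\sup_n\underline p(Z,L_n\Z^2)$.
\end{enumerate}
\end{prop}

Islands can be added to any tile set with a blank tile, so we describe them first.

\section{Islands}\label{sec:islands}

In this section $\Sigma$ is a finite set of Wang tiles containing a \emph{blank} tile $\Box$, all of whose sides have color $0$, and $K\geq13$ is an integer.

\subsection{Pictures}
Let $\Delta\subseteq\R^2$ be the closed triangle with vertices $(0,0)$, $(K,0)$, $(0,K)$, and let $\nabla$ be the inscribed triangle with vertices $(1,0)$, $(K-1,1)$, $(0,1)$. Removing the interior $\nabla^\circ$ from $\Delta$ leaves three closed triangles $T_1,T_2,T_3$. We give $T_i$ the \emph{shade} $i$, and call the side it shares with $\nabla$ its \emph{base}. This figure has six vertices and nine sides.

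A \emph{finite island} is the image of the figure under $x\mapsto v+mx$, where $v\in\Z^2$ and $m\geq1$ is an integer. The images of $\Delta$, $\nabla^\circ$ and $T_1\cup T_2\cup T_3$ are its \emph{body}, \emph{window} and \emph{frame}. An \emph{infinite island} is the limit of the images under $x\mapsto v+m(x-c)$, where $v\in\Z^2$, $c$ is a rational point of $\Delta\setminus\nabla^\circ$, and $m\to\infty$ with $mc\in\Z^2$. Its body and window are convex cones, and the window may be empty.

A \emph{picture} is a triple of closed sets $E_1,E_2,E_3\subseteq\R^2$ which, near each point of the plane, coincides with the three shaded triangles of some finite island.

\begin{lem}\label{lem:picture}
Each connected component of $E_1\cup E_2\cup E_3$ is the frame of an island. Any two of these islands have disjoint bodies, or else the body of one lies in the window of the other.
\end{lem}

\begin{proof}
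A component of $E_i$, which we call a piece, is closed, connected and locally convex, hence convex by the Tietze--Nakajima theorem. Its sides lie on lines through sites and have the same outer normals as sides of $T_i$. So it is the plane, a half-plane, an angle, or a homothetic copy of $T_i$, and its corners are sites. Pieces meet exactly at the ends of their bases, in the same way as in a finite island.

Suppose a component contains a bounded piece, and choose one whose ratio of homothety is least; the ratios lie in a discrete set. Its base is a side of a homothetic copy $\nabla'$ of $\nabla$. The bases of the two adjacent pieces run along the other sides of $\nabla'$, and by minimality both reach the third vertex. Since they meet there, both end there, and we have the frame of a finite island. Otherwise each piece has at most one corner. The component is then a single piece or two angles joined at their corner, and is the frame of an infinite island.

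The complement of a frame consists of the window and the exterior of the body, and any other frame lies in one of these. Suppose the frame of $J$ lies in the window of $I$. If the body of $J$ is the convex hull of its frame, it lies in this window too. In the only other case the frame of $J$ is a half-plane bounded by its base, and no window contains such a half-plane, because $\nabla$ has no parallel sides. Finally, if each frame lies in the exterior of the other island, then the body of $J$ is connected and misses the frame of $I$, so the bodies are disjoint.
\end{proof}

\subsection{Pictures with tiles}
A point of $Z(\Sigma,K)$ consists of a picture and a tile of $\Sigma$ at each site, subject to the following rules for adjacent sites $u,u'$.
\begin{enumerate}
\item[(Z1)] If $u$ lies in a frame, its tile is blank.
\item[(Z2)] If the segment $[u,u']$ meets no frame, the tiles at $u$ and $u'$ match.
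\item[(Z3)] If $u$ lies in no frame, and the first frame met on the way from $u$ to $u'$ is approached from the exterior of its island, then the side of $u$ facing $u'$ has color $0$.
\end{enumerate}
We record at each site $u$ the part of the picture in $u+(-2,2)^2$. There are finitely many possibilities, since the boundaries lie on lines through sites in finitely many directions. All the conditions are local, so $Z(\Sigma,K)$ is an SFT.

A region is \emph{empty} if it meets no frame and all its tiles are blank. The rules make an island look blank from outside, and impose nothing across the boundary of its window. Hence the following operations produce points of $Z(\Sigma,K)$.
\begin{itemize}
\item \emph{Erasing} an island: make its body empty. One may also make just its window empty, or just its exterior.
\item \emph{Shrinking} an island with window $W$: replace it by an island whose body is contained in the old one, and whose window $W'\subseteq W$ contains all the islands in $W$. Keep the contents of $W'$ and make the other tiles of the old body blank. If $W$ is empty we may use any $W'$, and leave it empty.
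\item \emph{Enclosing}: if all frames lie in a bounded set, add an island whose window contains them, and make all tiles outside this window blank.
\end{itemize}

Let $U_R$ be the closed disc of radius $R$ about the origin. The constants below depend only on $K$.

\begin{lem}\label{lem:complete}
For every $z\in Z(\Sigma,K)$ and $R\geq1$ there is a point which has the same picture and tiles as $z$ in $U_R$ and is empty outside $U_{CR}$.
\end{lem}

\begin{proof}
Let $\rho\geq1$, and let $I$ be an island whose body meets $U_\rho$, such that all islands in its window lie in $U_\rho$. We claim that $I$ can be shrunk into $U_{C_0\rho}$ without changing anything in $U_\rho$.

If the window misses $U_\rho$, make it empty. If $I$ is infinite, shrink it to one of its large finite approximations. So let the body be $v+m\Delta$, and call a side \emph{near} if it meets $U_{\rho+2K}$. If $m>C_1\rho$ with $C_1$ large, all near sides have a common endpoint $v+mc$. Every side has an endpoint on the window, so we can take $c$ to be a vertex of $\nabla$, unless the near sides are the two at a vertex of $\Delta$. In that case the window misses $U_\rho$. Now replace $v+m\Delta$ by $v+c+(m-1)\Delta$. This homothety is centered at $v+mc$, and its inverse moves points of $U_\rho$ by at most $2K$ along rays from the center, so it changes nothing in $U_\rho$. It is a shrinking, by convexity. Repeating until $m\leq C_1\rho$ proves the claim.

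Now erase all islands of $z$ whose bodies miss $U_R$. If some windows contain $U_R$, let $J$ be the island with the innermost one, and make its exterior empty. The frames of all remaining islands other than $J$ meet $U_R$. Those of diameter at most $R$ lie in $U_{2R}$. Each of the others covers a fixed proportion of $U_{2R}$ with its frame, so their number is bounded by a constant. Apply the claim to them and to $J$, inner islands first, with $\rho=2R,\,2C_0R,\,2C_0^2R,\dots$. Finally enclose the result, together with $U_R$, in an island of diameter $O(R)$.
\end{proof}

Points which are empty outside well separated discs can be superimposed, so we obtain:

\begin{cor}\label{cor:gluing}
$Z(\Sigma,K)$ is linearly block gluing and has dense periodic points.
\end{cor}

\subsection{The entropy of islands}
A point is \emph{tame} if all its islands are finite and each site lies in finitely many windows. Erasing the outermost islands of a tame point leaves a $\Sigma$-tiling, its \emph{background}. A \emph{filling} of the square $F_L$ is a tame point with blank background whose islands lie in $[1,L]^2$. Let $S(L)$ be the number of fillings, which is computable from $\Sigma,K,L$. With $H$ denoting the binary entropy function, put
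\[
\eta=H(2/K)+\frac2K\log(7|\Sigma|).
\]

\begin{lem}\label{lem:tame}
For any invariant measure on $Z(\Sigma,K)$, almost every point is tame or is one of the three fixed points in which one shade covers the plane. An invariant measure carried by points with blank background has entropy at most $\eta$, and at most $2^{\eta V(\Lambda)}$ such points are fixed by a lattice $\Lambda$. In particular $S(L)\leq2^{\eta L^2}$.
\end{lem}

\begin{proof}
Up to translation there are finitely many infinite islands, and two translates of the same infinite frame always meet. So a picture contains finitely many infinite islands, whose sides lie on finitely many lines. By Poincar\'e recurrence there are almost surely no such lines.

In a finite island of scale $m$, at most $m^2(K-1)/2+6$ sites are vertices or lie in the window, and at least $m^2(K^2-K+1)/2$ lie in the frame, by Pick's formula. The ratio is at most $2/K$. In each finite island let every site of the first kind distribute a unit mass evenly over the sites of the frame. Since frames are disjoint, no site receives more than $2/K$. By invariance, the expected mass sent from the origin is at most $2/K$. This proves tameness, and shows that the origin is a vertex or lies in a window with probability at most $2/K$.

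Label each site by its tile, and by which of the six vertices it is, if any. These labels determine a tame point, since each side runs from a vertex, in a known direction, to the next vertex. If the background is blank, the label is (blank, no vertex) with probability at least $1-2/K$, so its Shannon entropy is at most $\eta$. Applying the bound $2/K$ to the measure on a periodic orbit, we see that at most $2V(\Lambda)/K$ sites of a fundamental domain have any other label, and there are at most $2^{\eta V(\Lambda)}$ such labelings. The last assertion follows because a filling can be repeated periodically.
\end{proof}

\section{Step 1: The base}\label{sec:base}

Fix $p,h$ as in proposition \ref{prop:Z}, and an integer $\kappa\geq h+1$.

\subsection{The tile sets}
The construction depends on a large integer $r$, a program $\pi$ of length at most $r$, and integers $a_n,b_n$, all to be chosen below. For $n\geq0$ put
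\[
N_n=4^{n+r},\qquad L_n=N_0N_1\cdots N_{n-1},\qquad c_n=5(n+r).
\]
A tile of \emph{level} $n$ has four colors in $\{0,1\}^{c_n}$ and a \emph{type}, which is active, passive or periodic. The all-zero string is the color $0$. The \emph{header} of a tile consists of its type and the set of its sides of color $0$. We write a tile as a string listing its colors and its header.

The set $\tau_n$ of tiles of level $n$ consists of the blank tile $\Box$, which is passive; a tile $*$ of periodic type, with the all-one string on every side; and the \emph{ordinary} tiles, which we now describe. Write $N=N_n$. An ordinary tile has a \emph{position} in the square $\{0,\dots,N-1\}^2$, different from the \emph{center} $(N/2,N/2)$. Each of its colors is either $0$, or records the location of that edge modulo $N$ and a bounded number of further bits, coded so as to differ from the colors of $\Box$ and $*$. For large $r$ this fits into $c_n$ bits. The ordinary tiles are all those allowed by the following local rules.
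\begin{enumerate}
\item[(T1)] Sides facing the center have color $0$. All other edges interior to the square are non-zero and carry a header $\chi$, the same on all such sides of a tile.
\item[(T2)] The lower left $\sqrt N\times\sqrt N$ square contains the space-time diagram of a fixed deterministic universal Turing machine, with polynomial overhead, running $\pi$ on the input $(t,r,n+1)$. Here $r$ and $n+1$ are in unary, and $t$ is any string in the format of a tile of level $n+1$ whose header part is $\chi$. It is written at the left end of the bottom row. The machine must have accepted by the top row.
\item[(T3)] The $q$-th bit of each color of $t$ is copied along a wire to the $q$-th edge of the corresponding side of the square. The wire goes up to row $q$, and then either along that row to the side, or along it to column $q$ and vertically to the side. Boundedly many wires use any edge. If $\chi$ declares a side to have color $0$, all edges on that side of the square have color $0$. Otherwise they are non-zero, and record only their location and the bit brought by a wire, if any.
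\item[(T4)] Order the $N^2-1$ positions lexicographically. A tile is active if $\chi$ has active type and its position is among the first $a_n$, or if $\chi$ has periodic type and its position is among the first $b_n$. Otherwise it is passive.
\end{enumerate}
Given $\pi,r,n,a_n,b_n$, membership in $\tau_n$ can be decided in time polynomial in $n+r$. This uses $\pi$ only as a string, and does not involve running it.

\subsection{Choosing the parameters}
We shall define rationals $\kappa-1=h_0\geq h_1\geq\cdots$ and $0=p_0\leq p_1\leq\cdots$. From them we define, starting with $\alpha_0=\kappa$ and $\gamma_0=0$,
\[
a_n=\Bigl\lceil\frac{N_n^2}{\alpha_n}\Bigl(h_n+\frac\kappa{N_{n+1}}\Bigr)\Bigr\rceil,\quad
b_n=\Bigl\lfloor\frac{N_n^2}{\alpha_n}\,p_n\Bigr\rfloor,\quad
\alpha_{n+1}=\frac{a_n\alpha_n}{N_n^2},\quad
\gamma_{n+1}=\frac{b_n\alpha_n}{N_n^2}.
\]
The values $h_0,p_0$ already determine $\tau_0$ from $\pi$ and $r$. Let $\Sigma$ be obtained from $\tau_0$ by replacing each active tile with $2^\kappa$ labeled copies, let $K=N_0$, and let $S(L)$ and $\eta$ be as in section \ref{sec:islands}. Since $\log|\Sigma|=O(r)$, we have $\eta<p$ and $N_0\geq\kappa$ for all $r$ beyond a threshold independent of $\pi$. We consider only such $r$.

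Put $s_n=L_n^{-2}\log S(L_n)$. Fillings can be placed side by side, so $s_n\leq s_{n+1}\leq\eta$. Define
\[
\beta_0=0,\qquad\beta_{n+1}=(1-N_n^{-2})\beta_n+N_n^{-2}s_n.
\]
By induction $\beta_n\leq s_n$, so $0\leq\beta_{n+1}-\beta_n\leq\kappa N_n^{-2}$. Thus $\beta_n$ increases to a limit $\beta\leq\eta<p$ which is computable, uniformly in $\pi$ and $r$. There is therefore an algorithm which, given $\pi$ and $r$, enumerates the rationals greater than $h-\beta$ and those less than $p-\beta$. Run it for $n$ steps. Let $h_n$ be the minimum of $h_0$ and the upper bounds found, and $p_n$ the maximum of $p_0$ and the lower bounds found.

We have $h_n+\kappa/N_n\leq\alpha_n\leq\kappa$ for all $n$. Indeed, this holds for $n=0$. If it holds for $n$, then $(1-N_n^{-2})\alpha_n\geq h_n+\kappa/N_{n+1}$, so $0\leq b_n\leq a_n\leq N_n^2-1$, and it holds for $n+1$. The rounding changes $\alpha_{n+1}$ and $\gamma_{n+1}$ by at most $\kappa N_n^{-2}$. Hence
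\begin{equation}\label{eq:limits}
\alpha_n\to h-\beta>0,\qquad\beta_n+\gamma_n<p,\qquad\beta_n+\gamma_n\to p.
\end{equation}

The numbers $a_n,b_n$ are computed from $\pi,r,n$ in time polynomial in $n+r$. By Kleene's recursion theorem, as in \cite{DRS12}, there is a program $\pi$ which, for all large $r$, accepts $(t,r,n)$ if and only if $t\in\tau_n\setminus\{\Box\}$, where $\tau_n$ is defined using $\pi$ itself, and which runs in polynomial time. Fix this $\pi$. Since $\sqrt{N_n}=2^{n+r}$, we can now fix $r$ so large that, for every $n$, the input and the entire computation in (T2) fit into the space provided.

\subsection{The tilings}
For each $t\in\tau_{n+1}\setminus\{\Box\}$ there is exactly one way to fill all the positions with matching ordinary tiles of $\tau_n$ so that the input is $t$, and no other input is possible. Put $\Box$ at the center, and call the resulting square $M_n(t)$. Let $M_n(\Box)$ be the blank square. By (T3), $M_n(t)$ and $M_n(t')$ match along a side if and only if $t$ and $t'$ do.

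Applying $M_{n-1},\dots,M_0$ successively to $t\in\tau_n$ gives an $L_n\times L_n$ pattern $B_n(t)$ of $\tau_0$-tiles, which determines $t$. We call it an \emph{$n$-block}, and say that it is \emph{proper} if $t\neq\Box$. A proper block has no blank tile on its border. Its blank tiles form squares of sides $L_0,\dots,L_{n-1}$, each surrounded by non-blank tiles; these are the \emph{holes}.

Let $Y_n$ be the orbit of the periodic tiling by copies of $B_n(*)$. Let $Y_\infty$ be the set of tilings in which the plane is an increasing union of proper $n$-blocks, $n=0,1,\dots$, each a constituent of the next.

\begin{lem}\label{lem:tilings}
Every invariant measure on $\tau_0$-tilings is carried by the blank tiling, $Y_\infty$ and the sets $Y_n$. In a tiling outside $Y_0\cup\dots\cup Y_{n-1}$, distinct occurrences of proper $n$-blocks are disjoint.
\end{lem}

\begin{proof}
We show by induction that in a tiling $y\notin Y_0\cup\dots\cup Y_{n-1}$:
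\begin{enumerate}
\item[(a)] the proper $n$-blocks are disjoint and cover all non-blank tiles;
\item[(b)] each non-zero side of one of them is a full side of another.
\end{enumerate}
This is clear for $n=0$. Assume it for $n$, and let $y\notin Y_n$. By (b), $B_n(*)$ does not occur. By (b) again, each proper $n$-block belongs to a unique array of $n$-blocks occupying all the positions. A non-blank tile in the central square of this array would lie in a proper $n$-block, which by (a) would be the central square itself. It would have four sides of color $0$, which is impossible. So the array is a proper $(n+1)$-block, and each non-blank tile lies in exactly one such block. Two overlapping squares of equal size have a common border site, so these blocks are disjoint. The locations recorded on a non-zero side give (b).

If $y$ is not blank and lies in no $Y_n$, each non-blank tile lies in an increasing sequence of proper blocks. The union of such a sequence is a quadrant, a half-plane or the plane, and two unions are equal or disjoint. So if $y\notin Y_\infty$, their boundaries lie on a non-empty finite set of lines. By Poincar\'e recurrence this has probability zero.
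\end{proof}

\section{Step 2: Filling the holes}\label{sec:fill}

We prove proposition \ref{prop:Z} for $Z=Z(\Sigma,K)$. Part (1) is corollary \ref{cor:gluing}.

For a tame $z\in Z$ let $\bar z$ be the $\tau_0$-tiling obtained from the background by forgetting the labels. The sites in the body of a finite island form a connected set. So if $y$ belongs to $Y_\infty$ or to some $Y_n$, the tame points $z$ with $\bar z=y$ are obtained by choosing freely a label for each active tile and a filling for each hole. By (T4) and the definitions of $\alpha_n,\beta_n,\gamma_n$, the number of choices inside a proper block $B_n(t)$ is
\begin{equation}\label{eq:count}
2^{(\beta_n+\alpha_n)L_n^2},\qquad2^{\beta_nL_n^2}\qquad\text{or}\qquad2^{(\beta_n+\gamma_n)L_n^2},
\end{equation}
according as $t$ is active, passive or periodic.

\subsection{Periodic points}
If $\Lambda\leq L_n\Z^2$ then \eqref{eq:count} gives $P_\Lambda(Z)\geq2^{(\beta_n+\gamma_n)V(\Lambda)}$. Conversely, let $z$ be fixed by a lattice $\Lambda$. By lemma \ref{lem:tame} it is tame, with three exceptions. By lemma \ref{lem:tilings}, tilings in $Y_\infty$ are not periodic, and either $\bar z$ is blank or $\bar z\in Y_n$ for some $n$ with $\Lambda\leq L_n\Z^2$. Hence
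\[
P_\Lambda(Z)\leq3+2^{\eta V(\Lambda)}+\sum_{n:\,L_n^2\leq V(\Lambda)}L_n^2\,2^{(\beta_n+\gamma_n)V(\Lambda)}.
\]
Part (3) now follows from \eqref{eq:limits} and $\eta<p$.

\subsection{The measure of maximal entropy}
A point $\omega\in\Omega_1\times\Omega_2$ describes nested partitions of $\Z^2$ into squares of sides $L_n$. Let $Q_n$ be the square of side $L_n$ containing the origin, and $g_n$ its position within $Q_{n+1}$. Call a position at level $n$ \emph{good} if it is among the first $a_n$, is not in the first $\sqrt{N_n}$ rows or columns, is not on the border, and is neither the center nor adjacent to it. The product $\prod a_n/N_n^2$ is positive by \eqref{eq:limits}, so the proportions of positions which are not good are summable. By the Borel--Cantelli lemma, for almost every $\omega$ the position $g_n$ is good for all large $n$.

For a good position $g$ there is exactly one ordinary tile $t_n^*(g)\in\tau_n$ with position $g$ whose edges carry the header ``active, no side of color $0$''. This tile is itself active and has no side of color $0$. Therefore, for large $n$, the blocks $B_n(t_n^*(g_n))$ placed on $Q_n$ extend one another, and they define a tiling $y(\omega)\in Y_\infty$. In particular active $n$-blocks occur in $Z$, and \eqref{eq:count} gives $h(Z)\geq\lim(\beta_n+\alpha_n)=h$.

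Let $\nu$ be an ergodic measure of maximal entropy. Measures with blank background have entropy at most $\eta<h$, and those with $\bar z\in Y_n$ have entropy at most $\beta_n+\gamma_n<h$. So $\bar z\in Y_\infty$ almost surely. The blocks of $\bar z$ determine a point $\omega$, whose law is invariant and hence is Haar measure. Let $B_n(t_n)$ be the block on $Q_n$. To describe $z$ given $\omega$, it is enough to name the block on each square of side $L_n$ and the choices made inside it. Thus
\[
h\leq h(\nu)\leq\frac{\log|\tau_n|}{L_n^2}+\beta_n+\alpha_n\,\nu(t_n\text{ is active})+\eta\,\nu(t_n=\Box).
\]
The first and last terms on the right tend to $0$. It follows that $h(Z)=h$ and $\nu(t_n\text{ is active})\to1$.

Almost surely, then, $t_n$ is active for infinitely many $n$. For all large $n$ it occupies a good position in a proper block, and so has no side of color $0$. But if $t_{n+1}$ is active with no side of color $0$, and $g_n$ is good, then $t_n=t_n^*(g_n)$. By downward induction $t_n=t_n^*(g_n)$ for all large $n$, that is, $\bar z=y(\omega)$.

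Since $\nu$ is Gibbs, given $\bar z$ the labels and fillings are independent and uniformly distributed. This determines $\nu$, so the measure of maximal entropy is unique. It is a factor of $\B\times\Omega_1\times\Omega_2$: use the i.i.d.\ variable at each active tile to choose its label, and the one at the lower left corner of each hole to choose its filling. Finally, holes are arbitrarily large, and by lemma \ref{lem:complete} every pattern of $Z$ occurs in some filling of any large hole. So $\nu$ has full support, and proposition \ref{prop:Z} is proved.

\section{Step 3: Deforming the grid}\label{sec:deform}

\subsection{Height functions}
Regard $\Z^2$ as the triangular lattice with edge vectors $e_1,e_2,e_1+e_2$. A \emph{height function} is a map $f:\Z^2\to\Z$ whose increment along each of these vectors is always $0$ or $1$. Let $\cH$ be the space of height functions with $f(0)=0$, with the action $\sigma^uf=f(\cdot+u)-f(u)$. Recording increments makes $\cH$ an SFT. Select the edges in directions $e_1,e_2$ with increment $1$ and the diagonal edges with increment $0$. Each triangle has exactly one selected edge, and this identifies $\cH$ with the perfect matchings of the dual hexagonal lattice, or equivalently with lozenge tilings.

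The \emph{slope} of an invariant measure $\lambda$ is $s(\lambda)=(\int f(e_1)\,d\lambda,\int f(e_2)\,d\lambda)$. A slope $s$ is \emph{interior} if $\delta(s)=\min\{s_1,s_2,1-s_1-s_2\}$ is positive. If $\lambda$ is ergodic then $f(u)=\langle s(\lambda),u\rangle+o(\|u\|)$ almost surely, by the ergodic theorem and the boundedness of the increments.

\begin{thm}[\cite{KOS06,S05}]\label{thm:dimer}
For $\theta>0$, the maximum of $h(\lambda)-\theta s_1(\lambda)$ over invariant measures on $\cH$ equals
\[
\Pi(\theta)=\int_0^1\!\!\int_0^1\log\bigl|2^{-\theta}+e^{2\pi ix}+e^{2\pi iy}\bigr|\,dx\,dy.
\]
It is attained by a unique measure $\lambda_\theta$, which is Gibbs, mixing, and has interior slope. Almost surely, the union of two independent matchings with law $\lambda_\theta$ contains infinitely many cycles surrounding the origin.
\end{thm}

This is the hexagonal dimer model with edge weights $2^{-\theta},1,1$. These satisfy the strict triangle inequalities, so the model is in its liquid phase. The formula is in \cite[Theorems 3.5 and 3.6]{KOS06}. Uniqueness comes from the strict convexity of the surface tension and the uniqueness of the ergodic Gibbs measure of each interior slope \cite[Chapters 6, 8, 9]{S05}. For mixing and the cycles see \cite[\S4]{KOS06}.

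By Jensen's formula $\Pi(\theta)=\int_0^1\log^+|2^{-\theta}+e^{2\pi ix}|\,dx$. So $\Pi$ is a computable continuous function with values in $[0,1]$. It is non-increasing, by its variational description.

We shall modify height functions by the following standard device.

\begin{lem}\label{lem:patch}
Let $\ell$ be a linear function with interior slope $s$, and let $\psi\geq0$ be $\delta(s)$-Lipschitz for $\|\cdot\|_\infty$. For every height function $f$ there is a height function which equals $\lfloor\ell\rfloor$ where $\psi=0$, and equals $f$ where $|f-\ell|\leq\psi$.
\end{lem}

\begin{proof}
The increments of $\ell\pm\psi$ lie in $[0,1]$, so $\lfloor\ell\pm\psi\rfloor$ are height functions. Maxima and minima of height functions are height functions. Take $\max\{\lfloor\ell-\psi\rfloor,\min\{f,\lfloor\ell+\psi\rfloor\}\}$.
\end{proof}

In particular, if $|f-\ell|\leq R$ on a box, then $f$ can be kept on the box and made equal to $\lfloor\ell\rfloor$ at distance $R/\delta(s)$ or more from it. Taking $\ell$ rational and repeating the modification periodically shows that periodic points are dense in $\cH$.

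Also, $\lambda_\theta$ has full support. To see this let $\ell$ have slope $s(\lambda_\theta)$, and let $\psi$ vanish on a large box and grow linearly outside it. The lemma shows that a typical $f$ can be changed on a finite set so as to equal $\lfloor\ell\rfloor$ on the box. Any given pattern can then be inserted there, so it has positive measure by the Gibbs property.

\subsection{The deformation}
Fix an integer $k\geq2$, and for a height function $f$ put
\[
\Phi_f(i,j)=(ki+f(i,j),\,j).
\]
Let $Z$ be any $\Z^2$ SFT. A pair $(f,z)$ with $z\in Z$ \emph{represents} the configuration which has the symbol $z(u)$ at $\Phi_f(u)$ for each $u$, and a new filler symbol elsewhere. The sites $\Phi_f(u)$ are \emph{occupied}. Let $D(Z)$ be the set of all these configurations.

Consecutive occupied sites in a row are at distance $k$ or $k+1$. If $w=\Phi_f(u)$, then $\Phi_f(u+e_2)$ is the only occupied site among $w+(0,1)$ and $w+(1,1)$, and similarly for $\Phi_f(u-e_2)$. So the grid can be recovered locally. The existence of these neighbors, the condition on diagonal increments and the rules of $Z$ are all local, and $D(Z)$ is an SFT.

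The points of $D(Z)$ in which the origin is occupied correspond bijectively to $\cH\times Z$, and applying $\sigma^u$ to $(f,z)$ amounts to moving the origin to $\Phi_f(u)$. As with towers in dimension one, conditioning on this set is a bijection, preserving ergodicity, between the invariant measures on $D(Z)$ and those on $\cH\times Z$. We write $\lambda\mapsto D(\lambda)$ for its inverse. To sample $D(\lambda)$, weight $\lambda$ by $k+f(e_1)$ and move the origin to $(i,0)$, with $0\leq i<k+f(e_1)$ uniform.

If $\lambda$ is ergodic and its marginal on $\cH$ has slope $s$, then
\begin{equation}\label{eq:abramov}
h(D(\lambda))=\frac{h(\lambda)}{k+s_1}.
\end{equation}
Indeed, let $A_s(u)=(ku_1+\langle s,u\rangle,u_2)$. With high probability $\Phi_f^{-1}(F_n)$ differs from the parallelogram $A_s^{-1}([0,n]^2)$, which has area $n^2/(k+s_1)$, only within distance $o(n)$ of its boundary. So the pattern on $F_n$ and the pattern of $(f,z)$ on the parallelogram determine each other up to $2^{o(n^2)}$ choices, and \eqref{eq:abramov} follows from the Shannon--McMillan theorem.

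\subsection{Removing the odometer}
Let $O_L$ be the orbit of the configuration $(i,j)\mapsto i\bmod L$, with its uniform measure. The next proof adapts the exchange of clusters between two independent samples \cite{vdB93,S05}.

\begin{lem}\label{lem:bernoulli}
The measures $\lambda_\theta$ and $D(\lambda_\theta\times O_L)$ are Bernoulli.
\end{lem}

\begin{proof}
Let $f,f'$ be independent with law $\lambda_\theta$. By theorem \ref{thm:dimer} the symmetric difference of the two matchings consists of finite cycles. Exchange the matchings along all cycles which involve only symbols in $F_n$. This is an involution on pairs which changes nothing outside $F_n$, so by the Gibbs property it preserves $\lambda_\theta\times\lambda_\theta$. The new first coordinate agrees with $f$ outside $F_n$, and with $f'$ on all but an expected $o(n^2)$ sites of $F_n$. By theorem \ref{thm:folner}, $\lambda_\theta$ is Bernoulli.

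The function $f-f'$ changes only across cycles, by $\pm1$, and exchanging along a cycle reverses its sign. So, given the union of the matchings, these signs are independent and fair. The sites bordering a cycle from outside form a closed path in the triangular lattice, on which $f-f'$ is constant. For the successive cycles around the origin these constants perform a simple random walk, which is recurrent. Hence, almost surely:
\begin{equation}\label{eq:circuits}
\begin{gathered}
\text{for every }c\in\Z\text{, every finite set is surrounded}\\
\text{by a closed path on which }f-f'=c.
\end{gathered}
\end{equation}

Now let $\mu=D(\lambda_\theta\times O_L)$. Two points of $D(O_L)$ agree outside a finite set if and only if they have representations $(f,z)$, $(f',z)$ with $f=f'$ outside a finite set. This is because the grid remains connected when a large box is removed, so that indexing one of the remaining sites indexes them all. Therefore $\mu$ inherits the Gibbs property from $\lambda_\theta$.

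Extend $\Phi_f$ affinely over the triangles of the lattice to a homeomorphism of $\R^2$. A point of $D(O_L)$ then becomes a triangulation of the plane whose vertices are labeled in $\Z/L\Z$. Each triangle has a horizontal side of length $k$ or $k+1$, a short side with vector $(0,1)$ or $(1,1)$, and a long side with vector $(k,1)$ or $(k+1,1)$. The short side is on the right if the horizontal side is at the bottom, and on the left otherwise. Conversely, in any edge-to-edge tiling by integer translates of these labeled triangles, the two kinds alternate in each horizontal strip. The short sides then join the vertices into columns, so if the labels match, the tiling comes from a point of $D(O_L)$.

For $x,x'\in D(O_L)$, call an edge \emph{common} if it occurs in both triangulations with the same labels. Call the components of the complement of the common edges \emph{zones}. Exchanging the triangles of $x$ and $x'$ in any family of zones gives two points of $D(O_L)$ with the same common edges, and hence the same zones.

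Let $x,x'$ be independent with law $\mu$. Represent them by $(f,z)$ and $(f',z)$ with the same $z(i,j)=i\bmod L$. This involves shifting the indices and adding constants to the heights, so the joint law of the increments is absolutely continuous with respect to $\lambda_\theta\times\lambda_\theta$. By \eqref{eq:circuits} every finite set is surrounded by a closed path on which $f=f'$. Its image consists of common edges. So almost surely all zones are bounded.

Let $(y,y')$ be obtained from $(x,x')$ by exchanging in all zones contained in $[1,n]^2$. As before, this involution preserves $\mu\times\mu$. We have $y=x$ outside $F_n$, and $y=x'$ on the closures of the exchanged zones. By stationarity these closures cover all but an expected $o(n^2)$ sites of $F_n$. Theorem \ref{thm:folner} applies.
\end{proof}

\begin{cor}\label{cor:odometer}
Let $\Xi$ be a measure preserving $\Z^2$-action in which $e_1$ acts trivially. If $\nu$ is a factor of $\B\times\Omega_1\times\Xi$, then $D(\lambda_\theta\times\nu)$ is a factor of $\B\times\Xi$.
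\end{cor}

\begin{proof}
The operation $\nu\mapsto D(\lambda_\theta\times\nu)$ makes sense for processes with arbitrary state space, and respects factor maps. We view a point $\xi$ of $\Omega_1$ or $\Xi$ as the configuration $u\mapsto\sigma^u\xi$. Then $E=D(\lambda_\theta\times\Omega_1)$ is the inverse limit of the systems $D(\lambda_\theta\times O_{L_n})$, so it is Bernoulli.

Take independent points of $E$, $b\in\B$ and $\xi\in\Xi$, and attach $b(w)$ and $\sigma^w\xi$ to each occupied site $w$. Since $\Phi_f$ preserves second coordinates, $\sigma^{\Phi_f(u)}\xi=\sigma^u\xi$. So the result has law $D(\lambda_\theta\times\B\times\Omega_1\times\Xi)$. Thus $D(\lambda_\theta\times\nu)$ is a factor of $E\times\B\times\Xi$, and $E\times\B$ is a factor of $\B$.
\end{proof}

\subsection{Calculating the entropy and the periodic growth}
Put $G(\theta)=k\theta-\Pi(\theta)$. This function is computable, continuous and strictly increasing.

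\begin{prop}\label{prop:entropy}
Let $\theta>0$ and $h(Z)=G(\theta)$. Then $h(D(Z))=\theta$. If $Z$ has a unique measure of maximal entropy $\nu$, then $D(\lambda_\theta\times\nu)$ is the unique one on $D(Z)$, and it has full support if $\nu$ does.
\end{prop}

\begin{proof}
Let $\lambda$ be ergodic on $\cH\times Z$, with marginals $\lambda'$ and $\nu'$, and let $s=s(\lambda')$. Then
\[
h(\lambda)\leq h(\lambda')+h(\nu')\leq\Pi(\theta)+\theta s_1+G(\theta)=\theta(k+s_1).
\]
By \eqref{eq:abramov}, $h(D(\lambda))\leq\theta$. Equality holds exactly when $\lambda'=\lambda_\theta$, $\nu'$ has maximal entropy and the entropies add. By lemmas \ref{lem:joining} and \ref{lem:bernoulli} the last condition means that $\lambda=\lambda_\theta\times\nu'$. The statement about supports holds because $\lambda_\theta$ has full support.
\end{proof}

\begin{prop}\label{prop:gluing}
If $Z$ has dense periodic points and is linearly block gluing, the same is true of $D(Z)$.
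\end{prop}

\begin{proof}
Periodic pairs are dense in $\cH\times Z$. Such a pair represents a periodic point, since $\Phi_f$ is an injective homomorphism on its group of periods.

Two $F_n$-patterns of $D(Z)$ are determined by the restrictions of pairs $(f,z)$, $(f',z')$ to a box $Q$ of radius $O(n)$ about the origin, with $|f(0)|,|f'(0)|\leq k$. Let $\ell(u)=(u_1+u_2)/3$. Given $w\in\Z^2$, choose $v\in\Z^2$ with $v_2=w_2$ and $|kv_1+\ell(v)-w_1|\leq k+1$, and set
\[
f''(u)=f'(u-v)+w_1-kv_1,\qquad\text{so that}\qquad\Phi_{f''}(u+v)=\Phi_{f'}(u)+w.
\]
Both $f$ on $Q$ and $f''$ on $Q+v$ are within $O(n)$ of $\ell$, and $\|v\|$ is comparable to $\|w\|$. So if $\|w\|\geq Cn$ with $C$ large, lemma \ref{lem:patch} gives a height function extending both. Also, some point of $Z$ shows $z|_Q$ on $Q$ and $z'|_Q$ on $Q+v$. Together they represent the required point.
\end{proof}

\begin{prop}\label{prop:periodic}
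Let $\theta>0$ and let $L,L'$ be positive integers.
\begin{enumerate}
\item If $\overline p(Z)\leq G(\theta)$ then $\overline p(D(Z))\leq\theta$.
\item If $\underline p(Z,L\Z\times L'\Z)\geq G(\theta)$ then $\underline p(D(Z),\Z\times L'\Z)\geq\theta$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Write $V=V(\Lambda)$. At the cost of a factor $k+1$, we count only those points fixed by $\Lambda$ in which the origin is occupied. If $(f,z)\in\cH\times Z$ represents one, then $\Lambda'=\Phi_f^{-1}(\Lambda)$ is a lattice fixing $(f,z)$. Its index $V'$ satisfies
\[
V-kV'=\sum_{u\in\Z^2/\Lambda'}\bigl(f(u+e_1)-f(u)\bigr).
\]
As $V'\leq V$, the number of possible $\Lambda'$ is polynomial in $V$. They tend to infinity uniformly with $\Lambda$, because the maps $\Phi_f$ are uniformly Lipschitz. By the variational principle, $\Pi(\theta)$ is the topological pressure of $-\theta f(e_1)$ on $\cH$. Restricting to a reduced fundamental parallelogram, we see that for given $\Lambda'$ there are at most $2^{\theta(V-kV')+(\Pi(\theta)+o(1))V'}$ choices of $f$. There are at most $2^{(G(\theta)+o(1))V'}$ choices of $z$, and the product is $2^{(\theta+o(1))V}$.

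(2) Let $s=s(\lambda_\theta)$, and let $\Lambda\leq\Z\times L'\Z$ have reduced basis $w_1,w_2$. Choose $v_i\in L\Z\times L'\Z$ within distance $L$ of $A_s^{-1}w_i$ and with the same second coordinate, and let $\Lambda'$ be generated by $v_1,v_2$. For large $\Lambda$ this is a lattice, and the linear map $v_i\mapsto w_i$ has the form $u\mapsto(ku_1+\ell(u),u_2)$, where $\ell$ is linear and integer-valued on $\Lambda'$. As $\Lambda\to\infty$ we have $\Lambda'\to\infty$, the slope of $\ell$ tends to $s$, and $V(\Lambda)/V(\Lambda')\to k+s_1$. If $f\in\cH$, and $f-\ell$ and $z$ are $\Lambda'$-periodic, then $(f,z)$ represents a point fixed by $\Lambda$. Distinct pairs give distinct points.

To count such $f$, fix $\varepsilon>0$ and then a large $n$. There are at least $2^{(h(\lambda_\theta)-\varepsilon)n^2}$ patterns of increments on $F_n$ for which $f-\langle s,\cdot\rangle$ varies by at most $\varepsilon n$. When $\Lambda$ is large, each can be placed on any translate of $F_n$ so as to lie within $2\varepsilon n$ of $\ell$. By lemma \ref{lem:patch} it can be made equal to $\lfloor\ell\rfloor$ on the border of the square by changing a border strip of width $O(\varepsilon n)$. This leaves $2^{(h(\lambda_\theta)-O(\varepsilon))n^2}$ different results. Pack all but a proportion $o(1)$ of the parallelogram spanned by $v_1,v_2$ with disjoint translates of $F_n$ in its interior. Make independent choices on them, use $\lfloor\ell\rfloor$ elsewhere, and extend so that $f-\ell$ is periodic. We obtain
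\[
\log P_\Lambda(D(Z))\geq\bigl(h(\lambda_\theta)+G(\theta)-O(\varepsilon)\bigr)V(\Lambda')
\]
for large $\Lambda$. Since $h(\lambda_\theta)+G(\theta)=\theta(k+s_1)$, the claim follows.
\end{proof}

\subsection{Proof of theorem \ref{thm:main}}
Let $p,h$ satisfy (2). Choose $k\geq2$ with $kp-1\geq p$, so that $G(\theta)\geq\theta$ for $\theta\geq p$. Since $G$ is computable and increasing, the positive numbers $G(G(p))\leq G(G(h))$ are respectively left and right recursively enumerable. Let $Z$ be the SFT given for this pair by proposition \ref{prop:Z}. Let $Z'$ be $D(Z)$ with the two coordinates interchanged, and put $X=D(Z')$.

By propositions \ref{prop:entropy} and \ref{prop:gluing}, each applied twice, $X$ has entropy $h$, is linearly block gluing, has dense periodic points, and has a unique measure of maximal entropy $\mu$, which has full support. By corollary \ref{cor:odometer} the measure of maximal entropy of $D(Z)$ is a factor of $\B\times\Omega_2$. That of $Z'$ is therefore a factor of $\B\times\Omega_1$. A second application, with $\Xi$ trivial, shows that $\mu$ is a factor of $\B$. So $X$ is regular.

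Proposition \ref{prop:periodic}(1) gives $\overline p(X)\leq p$. If $\theta<p$ is close to $p$, then $\underline p(Z,L_n\Z^2)\geq G(G(\theta))$ for some $n$. By proposition \ref{prop:periodic}(2) we get $\underline p(Z',L_n\Z\times\Z)\geq G(\theta)$, and then $\underline p(X,\Z^2)\geq\theta$. Hence $V(\Lambda)^{-1}\log P_\Lambda(X)\to p$ as $\Lambda\to\infty$. This proves (3) for $d=2$.

For $d>2$ let $X'=X^{\Z^{d-2}}$ be the $\Z^d$ SFT whose two-dimensional layers are arbitrary points of $X$. Then $h(X')=h$ and $P_n(X')=P_n(X)^{n^{d-2}}$. Dense periodic points and linear block gluing pass to $X'$ layer by layer. Under a measure of maximal entropy on $X'$, any cube of $q$ layers forms a $\Z^2$-process of entropy at least $qh$, by subadditivity. So each layer has law $\mu$, and the layers are independent by lemma \ref{lem:joining}. The measure is therefore $\mu^{\Z^{d-2}}$, which is Bernoulli and has full support. \qed

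\section{Concluding remarks}\label{sec:remarks}

The assumption $p>0$ in theorem \ref{thm:main} is needed only for (3). Adding an isolated fixed point to the aperiodic examples of \cite{HM10} gives $p(X)=0$ with any right recursively enumerable entropy. On the other hand, an SFT of positive entropy has two different patterns on a cube which agree near its boundary. If periodic points are dense, one of these patterns occurs in a periodic point, where well separated occurrences can be replaced independently by the other. Hence $p(X)>0$.

When $p=h$, every limit of the uniform measures on the points of period $n$ has maximal entropy. So in the regular examples of theorem \ref{thm:computable} the periodic points equidistribute to the measure of maximal entropy, as they do in dimension one.

Our gluing distance is proportional to the size of the patterns, because a frame must be much larger than its window. The method therefore says nothing about the following question from \cite{HM10}, which we leave open.

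\begin{problem}
Which computable numbers are entropies of strongly irreducible $\Z^d$ SFTs?
\end{problem}

The proof of lemma \ref{lem:bernoulli} gives no control over the isomorphism with an i.i.d.\ process.

\begin{problem}
Does theorem \ref{thm:regular} remain true if the measure of maximal entropy is required to be a finitary factor of an i.i.d.\ process?
\end{problem}

\end{document}
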